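\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{letteredthm}{Theorem}
\renewcommand{\theletteredthm}{\Alph{letteredthm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\bC{{\mathbb C}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cS{{\mathcal S}}
\def\del{{\partial}}

\begin{document}

\title[A positive measure of rectangles, without Floer homology]{A positive measure of inscribed rectangles, without Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greene and Lobb proved that a Jordan curve with diameter $2R$ and enclosed area $A$ inscribes rectangles whose diagonal angles fill a set of measure at least $A/R^2$.
We give a short, finite-dimensional proof.
It places the space of chords of the plane inside a cotangent bundle and makes one application of a classical Lagrangian intersection theorem, whose proof we include.
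\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A Jordan curve $\gamma \subset \bC$ \emph{inscribes} a rectangle if it passes through the four vertices of a similar copy of it.
Toeplitz asked in 1911 whether a square can always be found \cite{toeplitz}, and the Rectangular Peg Problem asks the same of every rectangle.
Both questions remain open.

Regularity of the curve helps a great deal.
Hugelmeyer showed that a smooth Jordan curve inscribes at least one third of all rectangles, measured by the angle between the diagonals \cite{hugelmeyer}, and Greene and Lobb showed that it inscribes all of them \cite{gl1}.
Asano and Ike reached the latter conclusion for a class of curves that contains the rectifiable ones \cite{asanoike}.

For an arbitrary Jordan curve, Vaughan found one inscribed rectangle \cite{meyerson}, and Schwartz found one through each point, with at most four exceptions \cite{schwartz}.
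Neither argument controls the shape of the rectangle.
Greene and Lobb recently obtained such control \cite{gl3}, and this note gives a simpler proof of their theorem.

For $0<\theta<\pi$, call a rectangle a \emph{$\theta$-rectangle} if its diagonals cross at angle $\theta$.
The \emph{radius} of a compact set is half its diameter.
Write $R(\gamma)$ for the radius of $\gamma$ and $A(\gamma)$ for the area of the bounded component of $\bC \setminus \gamma$.

\begin{letteredthm}[Greene--Lobb {\cite[Theorem A]{gl3}}]
\label{thm:main}
For every Jordan curve $\gamma \subset \bC$, the set $\cS(\gamma)$ of angles $\theta \in (0,\pi)$ such that $\gamma$ inscribes a $\theta$-rectangle has measure at least $A(\gamma)/R(\gamma)^2$.
\end{letteredthm}

We deduce it from an inequality, which is an equality for the circle.
Let $r(\gamma,\theta)$ be the largest radius of a $\theta$-rectangle with vertices on $\gamma$, or $0$ if there is none.

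\begin{letteredthm}
\label{thm:integral}
Every Jordan curve $\gamma \subset \bC$ satisfies
\[
\int_0^\pi r(\gamma,\theta)^2 \, d\theta \ge A(\gamma).
\]
\end{letteredthm}

The proof in \cite{gl3} rests on Jordan Floer homology \cite{gl2}, a theory built from holomorphic strips that avoid the diagonal in $\bC^2$.
A genericity theorem for smooth curves then identifies the derivative of a spectral invariant with the squared radius of a rectangle.
Theorem \ref{thm:integral} can be extracted from that argument as well, so our contribution is the proof.
It uses no holomorphic curves, sheaves, spectral invariants, or transversality.
We observe that the complement of the diagonal in $\bC^2$ is an open subset of the cotangent bundle of a cylinder, and that the chords of the unit circle lie along the zero section.
This brings the problem within reach of the intersection theory of Chaperon and Laudenbach--Sikorav \cite{chaperon,ls}.
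The case we need comes down to the fact that a sphere is not contractible.

Several ingredients are borrowed.
Detecting rectangles by rotating chords goes back to Hugelmeyer \cite{hugelmeyer}.
Treating this rotation as a Hamiltonian flow, generated by the squared radius, is due to Greene and Lobb \cite{gl1,gl2}.
Turning a loop of Lagrangians into a single Lagrangian of one higher dimension is the suspension construction, which Gromov and Polterovich used to study displacement \cite{gromov,polterovich}.

Section \ref{sec:thms} reduces both theorems to a Size Property for smooth curves.
Section \ref{sec:chords} describes the cotangent bundle, and Section \ref{sec:size} proves the Size Property.
The Appendix proves the classical intersection theorem used there.

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:integral}}
\label{sec:thms}

Write a point of $\bC^2$ as $(z,w) = (m+v,m-v)$, and define
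\[
h(z,w) = |v|^2, \qquad \rho_\theta(z,w) = (m+e^{i\theta}v,\ m-e^{i\theta}v).
\]
If $h(c)>0$ and $0<\theta<\pi$, then the chords $c$ and $\rho_\theta(c)$ are the diagonals of a $\theta$-rectangle of radius $\sqrt{h(c)}$, and every $\theta$-rectangle arises in this way.
Hence
\[
r(\gamma,\theta)^2 = \max \{ h(c) : c \in \gamma \times \gamma, \ \rho_\theta(c) \in \gamma \times \gamma \}.
\]
We use this formula to define $r(\gamma,\theta)$ at $\theta = 0,\pi$ too.
By compactness of $\gamma$, the maximum is attained and is upper semicontinuous on $[0,\pi]$.
In particular, it is measurable.

\begin{prop}[{\bf Size Property}]
\label{prop:size}
Let $\gamma$ be a smooth Jordan curve, and let $g : [0,\pi] \to (0,\infty)$ be a smooth function with $\int_0^\pi g < A(\gamma)$.
Then $r(\gamma,\theta)^2 > g(\theta)$ for some $\theta \in (0,\pi)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
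Suppose that the inequality fails for $\gamma$.
A bounded upper semicontinuous function on $[0,\pi]$ is a decreasing limit of continuous functions.
So there is a smooth function $g$ with $g > r(\gamma,\cdot)^2$ on $[0,\pi]$ and $\int_0^\pi g < A(\gamma)$.

Take a Riemann map from the unit disk to the interior of $\gamma$, and let $\gamma_n$ be the image of the circle of radius $1-1/n$.
These smooth Jordan curves accumulate only on $\gamma$, and $A(\gamma_n) \to A(\gamma)$.
For large $n$, the Size Property supplies $\theta_n$ and $c_n$ with
\[
c_n, \ \rho_{\theta_n}(c_n) \in \gamma_n \times \gamma_n \quad \text{and} \quad h(c_n) > g(\theta_n).
\]
A subsequence of $(\theta_n,c_n)$ converges, say to $(\theta,c)$.
Then $c$ and $\rho_\theta(c)$ lie in $\gamma \times \gamma$, so $r(\gamma,\theta)^2 \ge h(c) \ge g(\theta)$.
This contradicts the choice of $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
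On $(0,\pi)$, the function $r(\gamma,\cdot)$ is at most $R(\gamma)$, and it is positive exactly on $\cS(\gamma)$.
Thus $\cS(\gamma)$ is measurable, and Theorem \ref{thm:integral} gives $A(\gamma) \le R(\gamma)^2 \cdot \mu(\cS(\gamma))$.
\end{proof}

\noindent
{\em Remark.}
Both proofs apply to the boundary of any bounded, simply connected domain.
Consequently, every continuum that separates the plane inscribes a positive measure of rectangles.
Morales-Fuentes and Villanueva-Segovia showed that it inscribes at least one \cite{mv}.

\section{The Space of Chords}
\label{sec:chords}

Our convention is that, for the form $\sum dp \wedge dq$, a Hamiltonian $H$ generates the flow $\dot q = \del H/\del p$, $\dot p = -\del H/\del q$.
Hamiltonians may depend on a time $s \in [0,1]$.

Away from the diagonal of $\bC^2$, write $v = \sqrt{h}\, e^{i\phi}$.
The standard symplectic form becomes
\[
\omega = 2\omega_m + dh \wedge d\phi,
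\]
where $\omega_m$ is the area form of the $m$-plane.
This expression makes sense for every real $h$, so it defines a symplectic form on
\[
Y = \{ (m,\phi,h) \} = \bC \times (\bR/2\pi\bZ) \times \bR.
\]
We identify the complement of the diagonal with $Y_+ = \{h>0\} \subset Y$.
The rotations extend to $Y$ by $\rho_\alpha(m,\phi,h) = (m,\phi+\alpha,h)$, and they form the Hamiltonian flow of $h$.
On $Y_+$, the map $\rho_\pi$ exchanges $z$ and $w$.

Now pass to the frame that turns with the chord, by setting
\[
m = (x+iy)e^{i\phi}, \qquad j = h+x^2+y^2-1.
\]
Since $\omega_m = dx \wedge dy + \frac12 d(x^2+y^2) \wedge d\phi$, we obtain
\[
\omega = d(2x) \wedge dy + dj \wedge d\phi.
\]
Therefore $Y = T^*(\bR \times S^1)$, with positions $(y,\phi)$ and momenta $(2x,j)$.
Let $O = \{x=j=0\}$ denote the zero section.

\begin{lem}
\label{lem:zero}
The zero section has the following properties.
\begin{enumerate}
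\item $O \cap Y_+$ consists of the pairs of distinct points on the unit circle.
\item $O \cap \{h \ge t\}$ is compact for every $t \in \bR$.
\item If $0<\alpha<\pi$ and both $c$ and $\rho_\alpha(c)$ lie in $O$, then $h(c)=1$.
\item $\rho_{\pi/2}$ carries $\{y=j=0\}$ onto $O$.
\end{enumerate}
\end{lem}

\begin{proof}
On $Y_+$, the values of $|z|^2$ and $|w|^2$ are $1+j \pm 2x\sqrt h$, which gives (1).
On $O$ we have $h = 1-y^2$, which gives (2).
The map $\rho_\alpha$ preserves $j$ and multiplies $x+iy$ by $e^{-i\alpha}$.
This gives (4), and in (3) it forces $x=y=0$, so $h=1$.
\end{proof}

Next we move the zero section onto the chords of $\gamma$, leaving aside the very short ones.

\begin{lem}
\label{lem:move}
Let $\gamma$ be a smooth Jordan curve with $A(\gamma)=\pi$, and let $\epsilon>0$.
There is a $\rho_\pi$-invariant Hamiltonian $G_s$, compactly supported in $Y_+$, whose time-one map $\Psi : Y \to Y$ satisfies
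\[
\Psi(O) \cap \{h \ge \epsilon\} \subset \gamma \times \gamma.
\]
\end{lem}

\begin{proof}
We first recall why a Hamiltonian flow of the plane takes the unit circle to $\gamma$.
Join the two curves by a smooth isotopy $\beta_s : S^1 \to \bC$, and rescale each $\beta_s$ to enclose area $\pi$.
As the area is constant, the $1$-form $\det(\del_s\beta_s,\del_t\beta_s)\,dt$ on $S^1$ has integral zero.
So it equals $-d(F_s \circ \beta_s)$ for a smooth family of compactly supported functions $F_s : \bC \to \bR$.
The Hamiltonian vector field of $F_s$ differs from $\del_s\beta_s$ by a vector tangent to the curve.
Hence its flow $\psi_s$ takes the unit circle to $\beta_s(S^1)$, and finally to $\gamma$.

The flow $\psi_s \times \psi_s$ on $\bC^2$ is generated by $F_s(z)+F_s(w)$.
The maps $\psi_1\psi_s^{-1}$ are uniformly Lipschitz, so there is $\delta>0$ such that any trajectory ending in $\{h \ge \epsilon\}$ lies entirely in $\{h > 2\delta\}$.
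Choose a smooth function $\kappa$ equal to $0$ on $(-\infty,\delta]$ and to $1$ on $[2\delta,\infty)$, and put
\[
G_s = \kappa(h)\,\big(F_s(z)+F_s(w)\big),
\]
extended by zero to $Y$.
This function is $\rho_\pi$-invariant.
It vanishes for $h \le \delta$ and has bounded gradient on $\bC^2$, so its flow is complete.
The trajectories just described are also trajectories of $G_s$, so $\Psi^{-1} = \psi_1^{-1} \times \psi_1^{-1}$ on $\{h \ge \epsilon\}$.
The inclusion now follows from Lemma \ref{lem:zero}(1).

Finally, only the compact part $O \cap \{h \ge 0\}$ of $O$ can move.
Multiply $G_s$ by a $\rho_\pi$-invariant bump function equal to $1$ near the set that this part sweeps out.
The support becomes compact, and $\Psi(O)$ is unchanged.
\end{proof}

\section{The Size Property}
\label{sec:size}

We use the following form of the theorem of Chaperon and Laudenbach--Sikorav \cite{chaperon,ls}.
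Here $T^n$ is the quotient of $\bR^n$ by a lattice.

\begin{thm}[{\bf Intersection Theorem}]
\label{thm:intersection}
Let $\Phi$ be the time-one map of a compactly supported Hamiltonian on $T^*(\bR \times T^n)$, and let $S : T^n \to \bR$ be smooth.
Then the image of the zero section under $\Phi$ contains a covector, based at some point $(0,\tau)$, whose $T^n$-component is $dS(\tau)$.
\end{thm}

We apply it to a loop with two halves.
In the first half, the chords of $\gamma$ turn forward through angle $\pi$.
In the second, the chords of the unit circle turn back.
We can switch curves at the angles $0$ and $\pi$, because $\rho_0$ and $\rho_\pi$ commute with $\Psi$.
The momentum conjugate to the loop parameter records the size of a chord, so the theorem compares the rectangles in $\gamma$ with those in the circle.

\begin{proof}[Proof of Proposition \ref{prop:size}]
After rescaling $\gamma$ and $g$, we may assume that $A(\gamma)=\pi$.
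Take $G_s$ and $\Psi$ from Lemma \ref{lem:move}, with $\epsilon = \min g$.
Let $u \in \bR/4\bZ$ be a new position variable with momentum $k$, and form
\[
W = Y \times T^*(\bR/4\bZ) = T^*(\bR \times T^2).
\]
Its points are written $(c,u,k)$, and its zero section is $\{c \in O,\ k=0\}$.
Choose smooth functions as follows:
\begin{itemize}
\item $\theta(u)$ increases from $0$ to $\pi$ on $[0,1]$, equals $\pi$ on $[1,2]$, decreases to $0$ on $[2,3]$, and equals $0$ on $[3,4]$;
\item $a(u)$ equals $1$ on $[0,1]$ and $0$ on $[2,3]$;
\item $\chi(h)$ equals $0$ for $h \le -2$ and $h+1$ for $h \ge 0$, and $0 \le \chi' \le 1$.
\end{itemize}

\smallskip
\noindent
{\em Step 1: the map.}
Let $\Theta : W \to W$ be the time-one map of $\frac\pi2 h + (\theta(u)-\frac\pi2)\chi(h)$.
Its flow preserves $h$ and $u$, so with $h=h(c)$ we have
\begin{equation}
\label{e:theta}
\Theta(c,u,k) = \big(\rho_\alpha(c),\ u,\ k-\theta'(u)\chi(h)\big), \qquad \alpha = (1-\chi'(h))\tfrac\pi2 + \chi'(h)\theta(u).
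\end{equation}
Note that $\alpha = \theta(u)$ when $h \ge 0$, and that $0<\alpha<\pi$ whenever $0<\theta(u)<\pi$.

Let $\widehat\Psi : W \to W$ be the time-one map of $a(u)G_s$, and set
\[
\Phi = \widehat\Psi^{-1} \circ \Theta \circ \widehat\Psi.
\]
All of these maps preserve $u$.
For $u \in [0,1]$, we have $\widehat\Psi(c,u,k) = (\Psi(c),u,k)$.
For $u \notin [0,1]$, we claim that $\Phi = \Theta$.
Over $[2,3]$, this holds because $\widehat\Psi$ is the identity.
Over $[1,2] \cup [3,4]$, the map $\Theta$ preserves $h$ and acts on $\{h>0\}$ as $\rho_\pi \times \mathrm{id}$ or as the identity.
It therefore commutes with $\widehat\Psi$, whose Hamiltonian is $\rho_\pi$-invariant and supported in $\{h>0\}$.

\smallskip
\noindent
{\em Step 2: the intersection point.}
Set $\eta = \frac14 \big(\pi - \int_0^\pi g\big) > 0$, and define
\[
f(u) =
\begin{cases}
\eta + \theta'(u)\big(g(\theta(u))+1\big), & u \in [0,1], \\
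\eta + 2\theta'(u), & u \notin [0,1].
\end{cases}
\]
This function is smooth, since $\theta'$ vanishes to infinite order at $0$ and $1$.
Its integral over $\bR/4\bZ$ is $4\eta + (\int_0^\pi g + \pi) - 2\pi = 0$.
Hence $-f(u)\,du = dS$ for a smooth function $S$ on $T^2$ that depends only on $u$.

Write $\rho = \rho_{\pi/2} \times \mathrm{id}$.
Then
\[
\rho^{-1}\Phi = (\rho^{-1}\widehat\Psi^{-1}\rho) \circ (\rho^{-1}\Theta) \circ \widehat\Psi,
\]
and the middle factor is generated by $(\theta(u)-\frac\pi2)\chi(h)$.
Thus each factor, and so the product, is the time-one map of a complete Hamiltonian flow whose Hamiltonian vanishes on $\{h \le -2\}$.
By Lemma \ref{lem:zero}(2), only a compact part of the zero section moves.
As in Lemma \ref{lem:move}, a bump function makes the Hamiltonian compactly supported without changing the image of the zero section.

By the Intersection Theorem, this image contains a point with $y=j=0$ and $k=-f(u)$.
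Applying $\rho$ and Lemma \ref{lem:zero}(4), we find $c_0,c_1 \in O$ and $u \in \bR/4\bZ$ such that
\begin{equation}
\label{e:point}
\Phi(c_0,u,0) = (c_1,u,-f(u)).
\end{equation}

\smallskip
\noindent
{\em Step 3: the rectangle.}
Suppose that $u \notin [0,1]$.
Then $\Phi=\Theta$, so \eqref{e:theta} and \eqref{e:point} give
\[
\rho_\alpha(c_0) = c_1, \qquad \theta'(u)\big(\chi(h(c_0))-2\big) = \eta.
\]
Since $\eta>0$, we have $\theta'(u) \ne 0$, so $0<\theta(u)<\pi$ and hence $0<\alpha<\pi$.
Lemma \ref{lem:zero}(3) yields $h(c_0)=1$.
But $\chi(1)=2$, which forces $\eta=0$, a contradiction.

Therefore $u \in [0,1]$.
Put $c = \Psi(c_0)$.
Now \eqref{e:point} says that $\Theta(c,u,0) = (\Psi(c_1),u,-f(u))$, that is,
\[
\rho_\alpha(c) = \Psi(c_1), \qquad \theta'(u)\big(\chi(h(c))-1-g(\theta(u))\big) = \eta.
\]
Here $\theta'(u) \ge 0$, so both factors in the product are positive.
The first shows that $0<\theta(u)<\pi$.
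Since $\chi \le 1$ on $(-\infty,0]$, the second shows that $h(c)>0$, and then that
\[
h(c) > g(\theta(u)) \ge \epsilon.
\]
In particular, $\alpha = \theta(u)$.
Thus $c$ and $\rho_{\theta(u)}(c)$ both lie in $\Psi(O) \cap \{h \ge \epsilon\} \subset \gamma \times \gamma$, and $r(\gamma,\theta(u))^2 \ge h(c) > g(\theta(u))$.
\end{proof}

\appendix

\section{Proof of the Intersection Theorem}

Nothing in this Appendix is new.
We follow Chaperon's method of broken geodesics \cite{chaperon} and finish with the usual linking argument for a saddle point.

\begin{proof}[Proof of Theorem \ref{thm:intersection}]
Use linear coordinates $(q,p) \in \bR^{n+1} \times \bR^{n+1}$ on the universal cover.
By subdividing time, write $\Phi = \Phi_N \circ \dots \circ \Phi_1$, where each $\Phi_i$ is a compactly supported symplectomorphism that is $C^1$-close to the identity.
If $(Q,P) = \Phi_i(q,p)$, then $(q,p) \mapsto (q,P)$ is a diffeomorphism.
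The $1$-form
\[
(Q-q) \cdot dP + (p-P) \cdot dq
\]
on $T^*(\bR \times T^n)$ is closed, because $\Phi_i$ is symplectic.
It has compact support, and every loop can be translated off this support, so it is exact.
A primitive $V_i(q,P)$ is constant outside a compact set and satisfies
\begin{equation}
\label{e:generating}
\Phi_i(q,p) = (Q,P) \iff Q-q = \del_P V_i(q,P) \ \text{ and } \ p-P = \del_q V_i(q,P).
\end{equation}

Given $\tau \in T^n$ and $\xi_1,\dots,\xi_N,p_1,\dots,p_N \in \bR^{n+1}$, put $q_N = (0,\tau)$ and $q_{i-1} = q_i - \xi_i$, and define
\[
\cA(\tau,\xi,p) = \sum_{i=1}^N p_i \cdot \xi_i - \sum_{i=1}^N V_i(q_{i-1},p_i) - S(\tau).
\]
Take $\tau$, $q_0,\dots,q_{N-1}$, and $p_1,\dots,p_N$ as local coordinates, and set $p_0=0$.
At a critical point of $\cA$, differentiating in $p_i$ and in $q_{i-1}$ gives
\[
q_i - q_{i-1} = \del_P V_i(q_{i-1},p_i), \qquad p_{i-1}-p_i = \del_q V_i(q_{i-1},p_i) \qquad (1 \le i \le N).
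\]
By \eqref{e:generating}, it follows that $\Phi(q_0,0) = (q_N,p_N)$.
Differentiating in $\tau$ shows that the $T^n$-component of $p_N$ is $dS(\tau)$.
So it suffices to find a critical point.

In the coordinates $b_\pm = (p \pm \xi)/2 \in \bR^M$, where $M = N(n+1)$, we have
\[
\cA = |b_+|^2 - |b_-|^2 + E(\tau,b_+,b_-),
\]
with $E$ and $\nabla E$ bounded.
Fix $C > \sup |E|$, and let $D$ be the disk $\{\tau=0,\ b_+=0,\ |b_-|^2 \le 2C\}$.
Then $\cA < -C$ on $\del D$, while $\cA > -C$ wherever $b_-=0$.

Suppose that $\cA$ has no critical point.
Since $|\nabla\cA|$ tends to infinity with $|b_+|+|b_-|$, it has a positive lower bound.
It grows at most linearly, so the downward gradient flow is complete.
This flow keeps $\del D$ inside $\{\cA<-C\}$, and after a finite time it carries all of $D$ there.
As $b_- \ne 0$ on $\{\cA<-C\}$, the map $b_- : \del D \to \bR^M \setminus \{0\}$ is null-homotopic.
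But this map is the inclusion of a round sphere centered at the origin, a contradiction.
\end{proof}

\end{document}
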